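\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\pscm}[1]{\mathcal R^+(#1)}
\newcommand{\Rb}{\mathbf R}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title[Families of metrics on non-spin manifolds]
{On the rational homotopy of the space $\mathcal R^+(M)$ for totally
non-spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D17, 53C21, 57R65, 11F75}

\begin{abstract}
Parameterized surgery produces families of metrics of positive scalar
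curvature on a closed manifold $M^n$. Let $M$ be oriented, with non-spin
universal cover, and let $n\ge10$. We show that the subspace of
$\pi_k(\mathcal R^+(M))\otimes\mathbf Q$ obtained in this way is exactly
$H_{n+k+1}(B\pi_1M;\mathbf Q)$, for every fundamental group and with no
upper bound on $k$. In particular, for these families concordance implies
isotopy up to torsion. The proof combines Chernysh's surgery theorem with a
vanishing theorem for the top cohomology of $SL_3(\mathbf Z)$.
\end{abstract}

\maketitle

\section{Introduction}

In dimension three the space $\pscm M$ of metrics of positive scalar
curvature on a closed manifold is empty or contractible \cite{BK19}. On spin
manifolds of high dimension it has many nonzero homotopy groups
\cite{Hit74,BERW17}, which are detected by the Dirac operator.

Much less is known when $M$ is \emph{totally non-spin}, that is, when its
universal cover is not spin. In high dimensions the first nonzero higher
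homotopy classes were found only recently, by Frenck and Hertl \cite{FH26}.
They compare $\pscm M$ with a space built from concordances. Such a
comparison can show that a family of metrics is essential. It cannot show
that a family is null-homotopic, because a concordance does not come with an
isotopy. In this paper we construct the null-homotopies, up to torsion.

Let $M^n$ be closed, connected, oriented and totally non-spin, let
$\Gamma=\pi_1M$, and fix $g\in\pscm M$. Denote by $A_k$ the bordism group of
triples $(X,V,u)$, where $X$ is a closed manifold of dimension $n+k+1$, $V$
is an oriented vector bundle of rank $n$ with a stable isomorphism
$TX\cong V\oplus\Rb^{k+1}$, and $u\colon X\to B\Gamma$ is a map. Building on
Chernysh's theorem \cite{Che04}, Ebert and Randal-Williams \cite{ERW22}
construct a homomorphism
\begin{equation}\label{tau}
\tau\colon A_k\longrightarrow\pi_k(\pscm M,g),\qquad k\ge1,
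\end{equation}
which we recall in Section~\ref{proofs}. The classes of \cite{FH26} lie in
its image, and those of \cite{BERW17} come from its spin analogue. The rank
of $A_k$ is unbounded in $k$ even for trivial $\Gamma$. Our main result
determines the rational kernel of $\tau$.

\begin{thm}\label{main}
Let $n\ge10$, $k\ge1$ and $x=[X,V,u]\in A_k$. The following are equivalent.
\begin{enumerate}
\item[(i)] The class $\tau(x)\in\pi_k(\pscm M,g)$ has finite order.
\item[(ii)] A nonzero multiple of $[X,u]\in\Omega^{SO}_{n+k+1}(B\Gamma)$ is
represented by a manifold of positive scalar curvature.
\item[(iii)] $u_*[X]=0$ in $H_{n+k+1}(B\Gamma;\Qb)$.
\end{enumerate}
Moreover, $\tau(A_k)\otimes\Qb\cong H_{n+k+1}(B\Gamma;\Qb)$.
\end{thm}

By \cite[Theorem B]{FH26}, condition (ii) says that a multiple of $\tau(x)$
is null-concordant. So, rationally, concordance implies isotopy on the image
of $\tau$. The new implication is (iii)$\Rightarrow$(i). The implications
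(i)$\Rightarrow$(ii) and (ii)$\Rightarrow$(iii) are taken from the preprints
\cite{FH26} and \cite{OAI26}, which are not used in proving it.

The argument also produces fibrewise metrics. Let $K\subset M$ be a regular
neighborhood of the $2$-skeleton of a triangulation, and let $\Diff(M,K)$ be
the group of diffeomorphisms that fix $K$ pointwise. A closed connected
oriented manifold $E$ is \emph{rationally inessential} if $[E]$ maps to zero
in $H_*(B\pi_1E;\Qb)$.

\begin{thm}\label{bundles}
Let $M$ be as above and $n\ge10$.
\begin{enumerate}
\item[(a)] Let $E\to S^{k+1}$, $k\ge1$, be a bundle with fibre $M$ and
structure group $\Diff(M,K)$. Its pullback along some self-map of $S^{k+1}$
of nonzero degree has a fibrewise metric of positive scalar curvature if and
only if $E$ is rationally inessential.
\item[(b)] If $\Gamma$ is finite, there is a fibration $B'\to B\Diff(M,K)$,
injective on rational cohomology, over which the universal bundle has a
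fibrewise metric of positive scalar curvature. Thus no rational
characteristic class obstructs such metrics.
\end{enumerate}
\end{thm}

Earlier results of this kind concern the mapping class group \cite{Fre22},
particular bundles \cite{BHSW10}, or manifolds with trivial rational
Pontryagin classes \cite{ERW22}. We fall short of determining the homotopy
type of $\pscm M$: we say nothing about torsion, nor about classes outside
the image of $\tau$.

Here is the plan of the proof. A bundle with fibre $S^2$ or $\CP^2$ has
positive scalar curvature once its fibres are small. Following Stolz
\cite{Sto92}, F\"uhring \cite{Fuh13}, and Ebert and Wiemeler \cite{EW24}, we
use such bundles as building blocks. In Section~\ref{surgery} we deduce from
Chernysh's theorem that they give elements of the kernel of $\tau$.

The difficulty is that the tangent spaces of the fibres must fit into $V$,
whose rank does not grow with $k$. For this reason the known generators of
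the oriented bordism ring do not suffice. In Section~\ref{threeterm} we show
that a characteristic class which vanishes on all our building blocks obeys
the three-term relation for period polynomials of modular forms. With three
variables, polynomial solutions are dual to a cohomology group of
$SL_3(\Zb)$, and this group vanishes.

Throughout, $\kappa$ stands for scalar curvature and $I=[0,1]$.

\section{Surgery with a positively curved fibre}\label{surgery}

\subsection{Stable metrics}

Metrics on a manifold with boundary are products near the boundary. For a
cobordism $W\colon N_0\rightsquigarrow N_1$ we write $\pscm W_{h_0,h_1}$ for
the space of metrics of positive scalar curvature with boundary values
$h_0$ and $h_1$. We use Chernysh's theorem in the version with boundary
proved by Ebert and Frenck.

\begin{thm}[\cite{Che04,EF21}]\label{chernysh}
Let $Y$ and $Z$ be compact manifolds and $q\ge3$. Let $Z\times\Rb^q\subset Y$
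be an open embedding, compatible with collars, which meets $\partial Y$ in
$\partial Z\times\Rb^q$. Let $g_0$ be a torpedo metric on $D^q$ and $g_Z$ a
metric on $Z$ such that $g_Z+g_0$ has positive scalar curvature, and let
$h\in\pscm{\partial Y}$ agree with it on $\partial Z\times D^q$. Then the
inclusion into $\pscm Y_h$ of the metrics equal to $g_Z+g_0$ on
$Z\times D^q$ is a weak equivalence.
\end{thm}

\begin{defn}[\cite{ERW19}]
A metric $w\in\pscm W_{h_0,h_1}$ is \emph{right stable} if for every
cobordism $L\colon N_1\rightsquigarrow N_2$ and every $h_2\in\pscm{N_2}$,
gluing on $w$ is a weak equivalence
$\pscm L_{h_1,h_2}\to\pscm{W\cup L}_{h_0,h_2}$.
\end{defn}

Product metrics on cylinders are right stable, and so are composites and
disjoint unions of right stable metrics. Restriction to the boundary is a
Serre fibration \cite{EF21}. Hence right stability is preserved along a path
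in $\pscm W$, even if the boundary values vary. Finally, if $\dim W\ge6$ and
$(W,N_1)$ is $2$-connected, then every $h_0\in\pscm{N_0}$ extends to a right
stable metric on $W$ \cite[Theorem D]{ERW19}.

\subsection{Connection metrics}

Let $(F,G)$ be $(S^2,SO(3))$ or $(\CP^2,SU(3))$, and let $g_F$ be the
standard invariant metric on $F$. For a principal $G$-bundle $P\to W$ put
$E_W=P\times_GF$. A metric $\check g$ on $W$, a connection on $P$, both of
product form near $\partial W$, and a number $t>0$ determine a metric on
$E_W$. It is a Riemannian submersion over $(W,\check g)$ with totally
geodesic fibres $(F,tg_F)$. By \cite[9.70]{Bes87} its scalar curvature is
\begin{equation}\label{oneill}
\kappa=t^{-1}\kappa_F+\check\kappa-t|A|^2,
\end{equation}
where $|A|$ does not depend on $t$. When \eqref{oneill} is positive we speak
of a \emph{connection metric}.

Metrics and connections form convex sets, and \eqref{oneill} increases to
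infinity as $t$ decreases to $0$, uniformly in compact families. Therefore
the space of connection metrics on $E_W$ is weakly contractible. In
particular, if one of them is right stable, then all are. This is the case
when $W$ is diffeomorphic to a cylinder. The next proposition is a fibred
analogue of \cite[Theorem D]{ERW19}; compare also \cite{EW24}.

\begin{prop}\label{stable}
Let $W\colon N_0\rightsquigarrow N_1$ have dimension $b\ge6$, and let
$(W,N_1)$ be $2$-connected. Then every connection metric on $E_W$ is right
stable.
\end{prop}

\begin{proof}
By \cite{Wal71}, $W$ is built from $N_0\times I$ by attaching handles of
index at most $b-3$. So we may assume that there is just one handle, and it
is enough to find one right stable connection metric.

Let $Z\subset W$ be the core of the handle, extended down to $N_0$. It is a
disc of codimension $q\ge3$. Trivialize $P$ over a tubular neighborhood
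$Z\times\Rb^q$. Choose a metric on $W$ which is of the form $g_Z+g_0$ on
$Z\times D^q$, and a connection which is trivial there. Extend these data as
products over an external collar $N_0\times[-1,0]$, and put
\[
U=(N_0\times[-1,0])\cup(Z\times D^q),\qquad
C=W-(Z\times\mathrm{int}\,D^q).
\]
These two pieces meet in a hypersurface $\Sigma$ with corners. After
rounding the corners, $C$ is a collar of $N_1$. Let
$N'\subset\mathrm{int}\,U$ be a smooth parallel copy of $\Sigma$. It splits
$U$ into a cobordism $W'$ diffeomorphic to $W$ and a piece $T$ lying between
$N'$ and $\Sigma$. The union $T\cup C$ is diffeomorphic to $N_1\times I$.

Choose a second metric and connection on $U$ which agree with the first near
$\partial U$ and are products near $N'$. Fix $t$ so small that
\eqref{oneill} is positive on $U\cup C$ along the whole linear path between
the two choices.

Let $L$ be a cobordism starting at $E_{N_1}$, with a fixed metric on its
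other end. We omit boundary values from the notation. Let $\mathcal S$ be
the subspace of $\pscm{E_W\cup L}$ consisting of the metrics equal to
$g_Z+tg_F+g_0$ on $Z\times F\times D^q$. We regard its elements as metrics
on $E_C\cup L$. There are gluing maps
\[
\pscm L\xrightarrow{\ \alpha\ }\mathcal S\xrightarrow{\ \beta\ }
\pscm{E_{T\cup C}\cup L}\xrightarrow{\ \gamma\ }\pscm{E_{U\cup C}\cup L},
\]
where $\alpha$ glues on $E_C$, while $\beta$ and $\gamma$ glue on $E_T$ and
$E_{W'}$ with the second choice of data.

The composite $\beta\alpha$ glues on a connection metric over a cylinder, so
it is a weak equivalence. The linear path gives a homotopy from
$\gamma\beta$ to the map which glues on $E_U$ with the first choice of data.
That map is the inclusion $\mathcal S\subset\pscm{E_W\cup L}$ followed by
gluing on a product cylinder. It is a weak equivalence by
Theorem~\ref{chernysh}, applied to $Z\times F$. Since $\beta\alpha$ and
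$\gamma\beta$ are both weak equivalences, so are $\alpha$, $\beta$ and
$\gamma$. Hence $\gamma\beta\alpha$ is a weak equivalence. It glues on a
connection metric over $U\cup C\cong W$ which does not depend on $L$.
\end{proof}

\subsection{The cobordism category}

Let $\Cc$ be the cobordism category whose morphisms are oriented
$n$-dimensional cobordisms with a map to $B\Gamma$. Let $\Cc^2$ be the
subcategory with the same objects and those morphisms
$W\colon N_0\rightsquigarrow N_1$ for which $(W,N_1)$ is $2$-connected. Let
$\Pc^2$ be the category of the same manifolds, equipped with metrics of
positive scalar curvature which are right stable on morphisms. Call an
object $N$ \emph{reduced} if its structure map $N\to BSO(n)\times B\Gamma$
is $2$-connected. We need the following results, which hold for $n\ge6$ and
$\Gamma$ finitely presented.

\begin{thm}\label{category}
\begin{enumerate}
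\item[(a)] \cite{GMTW09}, \cite[Theorem 3.1]{GRW14}. The inclusion
$B\Cc^2\to B\Cc$ is a weak equivalence, and $\pi_{k+2}(B\Cc)\cong A_k$. The
same holds with any space in place of $B\Gamma$.
\item[(b)] \cite{ERW22}. Disjoint union makes $B\Pc^2\to B\Cc^2$ a map of
special Segal $\Gamma$-spaces. In particular it is an infinite loop map on
the components of the empty manifold.
\item[(c)] \cite{ERW22}. For reduced $N_0,N_1$ and $h_i\in\pscm{N_i}$ the
square
\[
\begin{CD}
\Pc^2((N_0,h_0),(N_1,h_1)) @>>> \Omega_{(N_0,h_0),(N_1,h_1)}B\Pc^2\\
@VVV @VVV\\
\Cc^2(N_0,N_1) @>>> \Omega_{N_0,N_1}B\Cc^2
\end{CD}
\]
is homotopy cartesian. Here $\Omega$ denotes the space of paths with the
indicated endpoints.
\end{enumerate}
\end{thm}

Part (c) combines two theorems of \cite{ERW22}: the identification of the
homotopy fibre for the full subcategories of reduced objects, and the
surgery theorem, by which passing to these subcategories does not change the
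classifying spaces. Taking fibres over the cylinder on a reduced $(N,h)$
gives, for $k\ge1$, an exact sequence
\begin{equation}\label{exact}
\pi_{k+2}(B\Pc^2,(N,h))\longrightarrow A_k\xrightarrow{\ \partial\ }
\pi_k\bigl(\pscm{N\times I}_{h,h},\,h+ds^2\bigr).
\end{equation}

Now let $n\ge10$ and $b=n-\dim F$, so that $b\ge6$. Let $A_k^F$ be the
bordism group of quadruples $(X,V,P,u)$, where $X$ has dimension $b+k+1$,
$V$ has rank $b$, $P\to X$ is a principal $G$-bundle, and the rest is as in
the definition of $A_k$. Define
\[
T_F\colon A_k^F\to A_k,\qquad
(X,V,P,u)\mapsto(E_X,\ p^*V\oplus T_v,\ u\circ p),
\]
where $p\colon E_X\to X$ is the projection and $T_v$ is its vertical tangent
bundle.

\begin{prop}\label{lift}
For $k\ge0$, the image of $T_F$ is contained in the image of
$\pi_{k+2}(B\Pc^2,\emptyset)\to A_k$.
\end{prop}

\begin{proof}
Let $\Cc_F^2$ be defined like $\Cc^2$, but in dimension $b$ and with maps to
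$BG\times B\Gamma$. Since $b\ge6$, Theorem~\ref{category}(a) gives
$\pi_{k+2}(B\Cc_F^2)\cong A_k^F$.

Let $\mathcal D$ be the category obtained from $\Cc_F^2$ by adding, to each
object or morphism $W$, a connection metric on $E_W$ together with an
embedding and a structure map that make $E_W$ an object or morphism of
$\Cc$. The number $t$ is part of the data, and composable morphisms have the
same $t$. Over a chain of composable morphisms the added data form a weakly
contractible space. Thus $\mathcal D\to\Cc_F^2$ is a levelwise weak
equivalence of nerves, and $B\mathcal D\simeq B\Cc_F^2$.

If $(W,N_1)$ is $2$-connected, so is $(E_W,E_{N_1})$. By
Proposition~\ref{stable}, $W\mapsto E_W$ is therefore a functor
$\mathcal D\to\Pc^2$. It remains to identify the composite
$A_k^F\to\pi_{k+2}(B\Pc^2,\emptyset)\to A_k$. In \cite{GMTW09} a map from
$S^{k+2}$ to the classifying space is represented by a family of manifolds
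over $S^{k+2}$ with a fibrewise proper real function. The corresponding
bordism class is a regular level set $X$ of this function, with $V$ the
vertical tangent bundle. Our functor replaces the family by the associated
$F$-bundle and composes the function with the projection. So the composite
is $T_F$.
\end{proof}

\section{The three-term relation}\label{threeterm}

The goal of this section is Theorem~\ref{span}, which computes the span of
the images of $T_{S^2}$ and $T_{\CP^2}$. It rests on the equation
\begin{equation}\label{three}
\Phi(x_1,x_2,x_3,\dots)=
\Phi(x_1,x_1+x_2,x_3,\dots)+\Phi(x_1+x_2,x_2,x_3,\dots)
\end{equation}
for a rational function $\Phi$ over $\Qb$. Relations of this kind were
connected with the cohomology of arithmetic groups by Goncharov \cite{Gon01}
for multiple zeta values, and by Kontsevich, Pestun and Tschinkel
\cite{KPT23} for fixed points of finite group actions.

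\subsection{Polynomial solutions}

Let $\St$ be the Steinberg module of $SL_3(\Zb)$. We use three facts.

First, by Bykovski\u\i's theorem \cite{Byk03}, see also \cite{CP17}, $\St$
is generated by symbols $[v_1,v_2,v_3]$, one for each ordered basis of
$\Zb^3$, subject to the following relations. A symbol is alternating in the
$v_i$, it is unchanged when some $v_i$ is replaced by $-v_i$, and
\[
[v_1,v_2,v_3]=[v_1,v_1+v_2,v_3]+[v_1+v_2,v_2,v_3].
\]

Second, let $S$ be a finite dimensional rational representation of $SL_3$.
Borel--Serre duality \cite{BS73} identifies $H^3(SL_3(\Zb);S^*)$ with the
coinvariants of $\St\otimes S^*$. Hence
\begin{equation}\label{duality}
\mathrm{Hom}_{SL_3(\Zb)}(\St,S)\cong H^3(SL_3(\Zb);S^*)^*.
\end{equation}

Third, if $S$ is $\mathrm{Sym}^r\Qb^3$ or its dual and $r$ is odd, then
\begin{equation}\label{vanish}
H^3(SL_3(\Zb);S)=0.
\end{equation}
This is part of the computation in \cite{BHHM20}. The inner cohomology
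vanishes because $S$ is not self-dual, and for these weights the cohomology
of the Borel--Serre boundary is concentrated in degree $2$.

\begin{lem}\label{poly}
Let $\Phi$ be a symmetric polynomial in at least three variables which is
odd in each variable and satisfies \eqref{three}. Then $\Phi=0$.
\end{lem}

\begin{proof}
By passing to the coefficients of the monomials in $x_4,x_5,\dots$, and then
to homogeneous components, we may assume that $\Phi$ has three variables and
is homogeneous. Its degree $r$ is odd. Consider the assignment
\[
[v_1,v_2,v_3]\longmapsto\det(v_1,v_2,v_3)\,\Phi(v_1,v_2,v_3)
\in\mathrm{Sym}^r\Qb^3 .
\]
It is alternating because $\Phi$ is symmetric. It is invariant under sign
changes because both factors are odd in each $v_i$. It respects the last
relation by \eqref{three}, since the three determinants are equal. So it
defines an $SL_3(\Zb)$-equivariant map $\St\to\mathrm{Sym}^r\Qb^3$, which is
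zero by \eqref{duality} and \eqref{vanish}. Its value on the standard basis
is $\Phi$.
\end{proof}

\subsection{Solutions with simple poles}

\begin{lem}\label{poles}
Let $m\ge4$, and let $f(x_1,\dots,x_m)$ be a symmetric polynomial which is
even in each variable. If $f/(x_1\cdots x_m)$ satisfies \eqref{three}, then
$f$ is constant.
\end{lem}

\begin{proof}
Write $f=\sum_jx_1^{2j}f_j(x_2,\dots,x_m)$. We prove by induction that
$f_j=0$ for all $j\ge1$. By symmetry this implies the lemma.

Suppose that $f_i=0$ for $0<i<j$. Then the part of $f$ of total degree $2j$
in $x_1,x_2$ is
\[
\lambda\cdot(x_1^{2j}+x_2^{2j}),\qquad\lambda=f_j(0,x_3,\dots,x_m).
\]
Equation \eqref{three} preserves the total degree in $x_1,x_2$, so it holds
for this part divided by $x_1x_2$. Setting $x_1=x_2=1$ gives
$2\lambda=(1+4^j)\lambda$, and so $\lambda=0$.

Thus $f_j$ is divisible by $x_2$, and by symmetry it is divisible by
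$x_2\cdots x_m$. The quotient is a symmetric polynomial in $m-1\ge3$
variables which is odd in each of them. It satisfies \eqref{three} in the
pair $x_2,x_3$, because $f/(x_1\cdots x_m)$ satisfies \eqref{three} in every
pair of variables. By Lemma~\ref{poly} it vanishes.
\end{proof}

\begin{rem}
Both lemmas fail for two variables. The odd period polynomial
\[
x_1x_2(x_1^2-x_2^2)^2(x_1^2-4x_2^2)(4x_1^2-x_2^2)
\]
of the cusp form of weight $12$ satisfies \eqref{three}. By the computation
below, the class $p_2(p_1^2-4p_2)(4p_1^2-25p_2)\in H^{24}(BSO(4);\Qb)$
therefore vanishes on all our building blocks in dimension four. We do not
know whether it obstructs fibrewise positive scalar curvature.
\end{rem}

\subsection{Integration over the fibre}

For $c\in H^*(BSO(n);\Qb)$ let
\[
\textstyle\int_Fc\in H^*(BSO(n-\dim F)\times BG;\Qb)
\]
be the integral of $c(p^*V\oplus T_v)$ over the fibre of the universal
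$F$-bundle.

\begin{prop}\label{integral}
Let $n\ge10$. If $\int_{S^2}c=0$ and $\int_{\CP^2}c=0$, then $c$ has degree
zero.
\end{prop}

\begin{proof}
Let $m=\lfloor n/2\rfloor$. On the maximal torus we have
$c=f+x_1\cdots x_mf'$, where $f$ and $f'$ are symmetric polynomials that are
even in each variable, and $f'=0$ if $n$ is odd. We compute the integrals by
localization at the fixed points of the maximal torus of $G$.

On $S^2$ there are two fixed points, with weights $\pm x_1$. Hence
\[
0=\textstyle\int_{S^2}c=
\dfrac{c(x_1,x_2,\dots)-c(-x_1,x_2,\dots)}{x_1}=2x_2\cdots x_mf',
\]
and $c=f$. On $\CP^2$ there are three fixed points. In terms of the simple
roots $x_1,x_2$ of $SU(3)$ their weights are $(x_1,x_1+x_2)$, $(-x_1,x_2)$
and $(-x_1-x_2,-x_2)$. Since $f$ is even in each variable,
\[
0=\textstyle\int_{\CP^2}c=
\dfrac{f(x_1,x_1+x_2,\dots)}{x_1(x_1+x_2)}
-\dfrac{f(x_1,x_2,\dots)}{x_1x_2}
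+\dfrac{f(x_1+x_2,x_2,\dots)}{(x_1+x_2)x_2}.
\]
This is \eqref{three} for $f/(x_1\cdots x_m)$, so Lemma~\ref{poles} applies.
\end{proof}

Define $\phi\colon A_k\otimes\Qb\to H_{n+k+1}(B\Gamma;\Qb)$ by
$\phi[X,V,u]=u_*[X]$.

\begin{thm}\label{span}
Let $n\ge10$ and $k\ge0$. Then $\phi$ is onto, and its kernel is spanned by
the images of $T_{S^2}$ and $T_{\CP^2}$.
\end{thm}

\begin{proof}
The Pontryagin--Thom construction, the rational Hurewicz theorem and the
Thom isomorphism give
\begin{align*}
A_k\otimes\Qb&\cong H_{n+k+1}(BSO(n)\times B\Gamma;\Qb),\\
A_k^F\otimes\Qb&\cong H_{b+k+1}(BSO(b)\times BG\times B\Gamma;\Qb).
\end{align*}
The map $\phi$ is induced by the projection to $B\Gamma$, so it is onto.

A linear form on $A_k\otimes\Qb$ is a finite sum $\sum c_i\times z_i$, where
the $c_i\in H^*(BSO(n);\Qb)$ are homogeneous and the
$z_i\in H^*(B\Gamma;\Qb)$ are homogeneous and linearly independent. Its
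composite with $T_F$ is $\sum(\int_Fc_i)\times z_i$. By
Proposition~\ref{integral}, both composites vanish exactly when all nonzero
$c_i$ have degree zero, that is, when the form factors through $\phi$. So
the span of the two images has the same annihilator as $\ker\phi$.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

We first recall the map \eqref{tau}. By general position we can choose
disjoint regular neighborhoods $K_0,K_1\subset\mathrm{int}\,K$ of two
parallel copies of the $2$-skeleton. Put $N_i=\partial K_i$ and
\[
W=M-\mathrm{int}(K_0\cup K_1)\colon N_0\rightsquigarrow N_1.
\]
The pairs $(K_i,N_i)$ and $(W,N_i)$ are $2$-connected. Since $M$ is totally
non-spin, the map $M\to BSO(n)\times B\Gamma$ is $2$-connected, and so the
$N_i$ are reduced.

Choose right stable metrics on $K_0\colon\emptyset\rightsquigarrow N_0$ and
$K_1\colon\emptyset\rightsquigarrow N_1$, with boundary values $h_0$ and
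$h_2$, and a right stable metric $w\in\pscm W_{h_0,h_1}$. Gluing on these
three metrics is a weak equivalence
\begin{equation}\label{cylinder}
\pscm{N_1\times I}_{h_1,h_2}\longrightarrow\pscm M.
\end{equation}
After an isotopy, $g$ is the image of a metric $\bar g$ on $N_1\times I$.
The map $\tau$ is the map $\partial$ of \eqref{exact} for $(N_1,h_1)$,
followed by gluing on $\bar g$ and then by \eqref{cylinder}.

\begin{lem}\label{multiple}
Let $k\ge0$, and let $x\in A_k$ satisfy $\phi(x)=0$. Then a nonzero multiple
of $x$ lifts to $\pi_{k+2}(B\Pc^2,(N,h))$ for every object $(N,h)$.
\end{lem}

\begin{proof}
For $N=\emptyset$ this follows from Theorem~\ref{span} and
Proposition~\ref{lift}. Disjoint union with the cylinder on $(N,h)$ is a
self-map of $B\Pc^2$ which sends $\emptyset$ to $(N,h)$. It covers the
translation of $B\Cc^2$ by which the homotopy groups at the two base points
are identified.
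\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(iii)$\Rightarrow$(i). By Lemma~\ref{multiple} and \eqref{exact},
$\partial(x)$ has finite order. Hence so does $\tau(x)$.

(i)$\Rightarrow$(ii). Since \eqref{cylinder} is a weak equivalence, a
nonzero multiple $y$ of $x$ maps to zero in
$\pi_k(\pscm{N_1\times I}_{h_1,h_2})$. It then also maps to zero in $\pi_k$
of the corresponding concordance space. By \cite[Theorem B]{FH26}, the
latter happens if and only if the image of $y$ in
$\Omega^{SO}_{n+k+1}(B\Gamma)$ is represented by a manifold of positive
scalar curvature.

(ii)$\Rightarrow$(iii). Every closed connected oriented manifold of positive
scalar curvature is rationally inessential \cite[Theorem 1.1]{OAI26}. Apply
this to each component of the representative. The map of a component to
$B\Gamma$ factors, up to homotopy, through the classifying space of its
fundamental group.

Thus $\tau$ and $\phi$ have the same rational kernel. The last assertion
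follows because $\phi$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundles}]
The group $\Diff(M,K)$ acts on $W$ and fixes a neighborhood of $\partial W$.
The space of maps $W\to B\Gamma$ with the given boundary values is
contractible. So there is a map $B\Diff(M,K)\to\Cc^2(N_0,N_1)$. A lift of it
to $\Pc^2((N_0,h_0),(N_1,h_1))$ over a parameter space gives a fibrewise
metric of positive scalar curvature on the bundle with fibre $W$. We extend
it by the fixed metrics on $K_0$ and $K_1$.

(a) The bundle is trivial over $K$, so $\pi_1E=\Gamma$. Its classifying map
gives an element
\[
x\in\pi_{k+1}(\Omega_{N_0,N_1}B\Cc^2,W)\cong A_k.
\]
This element is represented by the union of the bundle with fibre $W$ and
the trivial one along their common boundary. Hence
\[
\phi(x)=u_*[E]-u_*[M\times S^{k+1}]=u_*[E],
\]
because the map $M\times S^{k+1}\to B\Gamma$ factors through $M$. If $E$ is
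rationally inessential, Lemma~\ref{multiple} shows that a nonzero multiple
of $x$ lifts to the path space of $B\Pc^2$, based at the path $(W,w)$. By
Theorem~\ref{category}(c), the same multiple of the classifying map lifts to
$\Pc^2((N_0,h_0),(N_1,h_1))$.

Conversely, suppose that a pullback $E'$ of nonzero degree has a fibrewise
metric. Shrinking the fibres gives $E'$ positive scalar curvature, so $E'$
is rationally inessential by \cite{OAI26}. The map $E'\to E$ has nonzero
degree, and so $E$ is rationally inessential too.

(b) If $\Gamma$ is finite, each $A_k$ is finitely generated and $\phi=0$. By
Lemma~\ref{multiple} we can choose, for each $k\ge0$, finitely many classes
in $\pi_{k+1}(\Omega_{\emptyset,\emptyset}B\Pc^2)$ which map to a basis of
$A_k\otimes\Qb$. Let $J$ be the corresponding wedge of spheres. By
Theorem~\ref{category}(b) these classes define infinite loop maps
\[
\Omega^\infty\Sigma^\infty J\longrightarrow
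\Omega_{\emptyset,\emptyset}B\Pc^2\longrightarrow
\Omega_{\emptyset,\emptyset}B\Cc^2 .
\]
The composite is a rational equivalence onto the identity component. Both
spaces have finitely generated homotopy groups. So the homotopy fibre has
finitely many components, each with finite homotopy groups.

Take the disjoint union with the cylinder on $(N_0,h_0)$ and then compose
with the path $(W,w)$. This moves the maps above into the right column of
Theorem~\ref{category}(c). It also identifies the identity component of
$\Omega_{\emptyset,\emptyset}B\Cc^2$ with the component of $W$ in
$\Omega_{N_0,N_1}B\Cc^2$. Let $B'$ be the homotopy pullback of
$\Omega^\infty\Sigma^\infty J$ and $B\Diff(M,K)$ over this component. By
Theorem~\ref{category}(c), the map $B'\to\Cc^2(N_0,N_1)$ has the required
lift. Finally, $B'\to B\Diff(M,K)$ is a fibration with rationally acyclic
fibres followed by a finite covering. Therefore it is injective on rational
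cohomology.
\end{proof}

\end{document}
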